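# The third-order Stirling subset triangle is not totally positive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deb and Sokal conjectured that the $r$th-order Stirling subset triangle is totally positive for every $r\ge1$. We disprove this conjecture. For $r=3$ the triangle has a negative minor, and it still has one after any finite number of initial rows and columns are deleted. We show that total positivity would force a certain transform of the Charlier polynomials to have almost all of its zeros in a certain domain on the real axis. An exponentially small term in the column generating functions creates a complex branch point, which moves a positive proportion of these zeros off the axis.

## 1. Introduction

A real matrix is *totally positive* (TP) if all its minors are nonnegative. Let $S^{(r)}(n,k)$ be the number of partitions of a set of $n+(r-1)k$ elements into $k$ blocks, each of size at least $r$. The lower-triangular matrix $S^{(r)}$ is the *$r$th-order Stirling subset triangle* of Deb and Sokal [6]. For $r=1$ its entries are the Stirling numbers of the second kind, and for $r=2$ they are the Ward numbers. For $r=3$ and $n,k\ge1$ it begins

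$$
\begin{matrix}
1\\
1&10\\
1&35&280\\
1&91&2100&15400\\
1&210&10395&200200&1401400
\end{matrix}
$$

Deb and Sokal asked four total-positivity questions about these triangles. The first is whether the triangle itself is TP.

**Conjecture** (Deb–Sokal [6, Conjecture 1.4(a)]). *The matrix $S^{(r)}$ is totally positive for every $r\ge1$.*

**Previous results.** The case $r=1$ is due to Brenti [2], and the row-reversal of $S^{(1)}$ is TP by Chen, Deb, Dyachenko, Gilmore and Sokal [5]. Chen and Wang [4] recently proved the conjectures of Deb and Sokal on individual rows. In particular, the rows of $S^{(r)}$ are log-concave for $r\le5$, and the row polynomials of $S^{(3)}$ are not real-rooted for $n\ge4$. Neither statement decides total positivity of the triangle. To my knowledge, no case $r\ge2$ of the conjecture had been decided.

The problem is a close relative of Brenti's conjecture [3] that the Eulerian triangle is TP. That conjecture has been checked for the first 512 rows (Dyachenko, reported in [6]) and proved for minors of order at most 3 (Mao [9]).

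Our result is that the Deb–Sokal conjecture is false.

**Theorem 1.** *For every $n_0\ge0$, the matrix $\bigl(S^{(3)}(n,k)\bigr)_{n,k\ge n_0}$ has a negative minor. In particular, $S^{(3)}$ is not totally positive, and it has infinitely many negative minors.*

The proof is asymptotic and uses no machine computation. It does not locate a specific negative minor.

### Outline of the proof

Write $S=S^{(3)}$ and define the signed column generating functions

$$
C_k(x)=\frac{(-2)^k\,k!}{(2k)!}\sum_{n\ge k}S(n,k)\frac{x^n}{n!}.
$$

For $0<\xi<1$, $b>0$ and an integer $m\ge1$, put

$$
p_{m,k}=[y^m]\;e^{mby}\,C_k(\xi-1+y).
$$

Let $V_m(\xi,b)$ be the number of sign changes of the sequence $(p_{m,k})_{k\ge1}$. Zero terms are ignored throughout when counting sign changes. Theorem 1 follows at once from two propositions.

**Proposition A.** *If $n_0\ge1$ and $(S(n,k))_{n,k\ge n_0}$ is TP, then $V_m(\xi,b)\ge m-n_0$ for all $\xi,b,m$.*

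**Proposition B.** *There exist $\xi$ and $b$ such that $\limsup_{m\to\infty}V_m(\xi,b)/m<1$.*

The principle that bounds on sign changes exclude non-real singularities is familiar from the theory of Pólya frequency sequences [1] and bell-shaped functions [8]. Here we apply it to a matrix that is not of Toeplitz type.

### Standard tools

**(T1)** If $A$ is an invertible lower-triangular TP matrix, then $\bigl((-1)^{k-n}A^{-1}(k,n)\bigr)$ is TP. Multiplication by a finite TP matrix does not increase the number of sign changes of a vector. See [10, Chapters 1 and 3].

**(T2)** *The saddle-point method.* Consider $\int e^{m\Phi}\psi$ over a compact contour ($d=1$) or a product of two such contours ($d=2$). Suppose that the restriction of $\operatorname{Re}\Phi$ to the contour has a unique global maximum, that this maximum is nondegenerate, and that it occurs at a critical point $\zeta_*$ of $\Phi$. Suppose also that $\Phi$ and $\psi$ are holomorphic near $\zeta_*$ and that $\psi(\zeta_*)\ne0$. Then

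$$
\int e^{m\Phi}\psi=m^{-d/2}e^{m\Phi(\zeta_*)}\bigl(A+o(1)\bigr),\qquad A\ne0 .
$$

See [7, §7.7]. If the data depend holomorphically on a parameter, the formula holds uniformly for nearby parameter values: one shifts the contour locally through the moving critical point.

**(T3)** Consider a sequence of subharmonic functions on a domain that is locally uniformly bounded above and does not tend locally uniformly to $-\infty$. It has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function [7, Theorem 4.1.9].

## 2. The columns on the negative axis

Let $E(z)=e^z-1-z-z^2/2$. The exponential formula gives

$$
\sum_n S(n,k)\frac{z^{n+2k}}{(n+2k)!}=\frac{E(z)^k}{k!}.
$$

Differentiating $2k$ times and using Cauchy's formula, we obtain

$$
C_k(x)=\frac1{2\pi i}\oint g_x(z)^k\,\frac{dz}{z-x},\qquad g_x(z)=\frac{-2E(z)}{(z-x)^2}, \tag{2.1}
$$

where the contour winds once around $x$.

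**Lemma 2.** *There is a function $\gamma$, holomorphic near $(-1,0]$, with $\gamma(0)=0$ and $\gamma'<0$ on $(-1,0]$, that has the following property. Every $x_1\in(-1,0]$ has a complex neighbourhood in which*

$$
C_k(x)=k^{-1/2}\gamma(x)^k h_k(x)\qquad(k\ge1),
$$

*where the $h_k$ are holomorphic and converge uniformly to a function $h$ with $h(x_1)>0$.*

*Proof.* **Step 1: $x$ near $0$.** Put $z=-x\zeta$. Then $g_x(-x\zeta)/(-x)$ is holomorphic in $x$, and at $x=0$ it equals $-\zeta^3/(3(\zeta+1)^2)$. On the circle $|\zeta+1|=2$, the modulus of this function has a unique, nondegenerate maximum at the critical point $\zeta=-3$. Thus (T2) proves the lemma near $0$, with $\gamma(x)=-\frac94x+O(x^2)$.

**Step 2: the critical points.** Let $-1<x<0$. Put

$$
L(z)=\frac1z-\frac1{e^z-1},\qquad X(z)=z-\frac{2E(z)}{E'(z)}=z-2+\frac{z^2}{E'(z)}=\frac1{L(z)}-2 .
$$

Then

$$
\frac{g_x'(z)}{g_x(z)}=\frac{2\,(X(z)-x)}{(z-X(z))(z-x)}. \tag{2.2}
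$$

So a critical point with $g_x(z)\ne0$ satisfies $X(z)=x$, that is, $L(z)=1/(2+x)$.

At such a point $E'(z)=z^2/(2+x-z)$ and $g_x(z)=-E'(z)/(z-x)$. With $v=1/(x-z)$ and $\xi=1+x$, this becomes

$$
g_x(z)=\frac{(1+|x|v)^2}{1+2v}=1-\xi^2+\frac{(|x|v-\xi)^2}{1+2v}. \tag{2.3}
$$

On $(-\infty,0)$ we have $L'(z)=\frac14\sinh^{-2}(z/2)-z^{-2}<0$, and $L$ decreases from $1$ to $\frac12$. Hence $X(z)=x$ has exactly one negative solution $z_x$. Since $E<0<E'$ on the negative axis, $z_x<x$. By (2.2), $g_x''(z_x)>0$.

Define $\gamma(x)=g_x(z_x)$, which agrees with Step 1 near $0$, and put $v_x=1/(x-z_x)>0$. Then

$$
\gamma(x)\ge1-\xi^2,\qquad \gamma'(x)/\gamma(x)=-2v_x<0. \tag{2.4}
$$

**Step 3: non-real critical points.** Let $D_x$ be the closed disc with diameter $[z_x,x]$. It is described by $\operatorname{Re}v\ge v_x$. We claim that *every non-real critical point $z\in D_x$ satisfies $|g_x(z)|<\gamma(x)$.*

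We may assume that $g_x(z)\neq0$ and that $z=-p+it$ with $p,t>0$. The equation $\operatorname{Im}L(z)=0$ reads

$$
2t(\cosh p-\cos t)=(p^2+t^2)\sin t .
$$

The left side is at least $tp^2+2t(1-\cos t)$. This exceeds the right side for $0<t<\pi$, because $2(1-\cos t)>t\sin t$ there. For $\pi\le t\le2\pi$ the right side is nonpositive. Hence $t>2\pi$. The equation also gives $tp^2\le p^2+t^2$, so $p\le t/\sqrt5$. Therefore

$$
|v|<\frac1{2\pi},\qquad v_x\le\operatorname{Re}v\le\frac{\operatorname{Im}v}{\sqrt5},\qquad \operatorname{Re}v<0.07 .
$$

Next, $1/(1+\xi)=L(z_x)>1-1/|z_x|>1-v_x$. Thus $\xi<1.1\operatorname{Re}v<0.08$, and so $|\operatorname{Re}(|x|v-\xi)|\le|x|\operatorname{Re}v$.

It follows that $\arg(|x|v-\xi)$ is within $25^\circ$ of $90^\circ$, while $0<\arg(1+2v)<18^\circ$. The last term of (2.3) is therefore nonzero, has modulus less than $0.03$, and has argument within $68^\circ$ of $180^\circ$. Hence $|g_x(z)|<1-\xi^2\le\gamma(x)$, which proves the claim.

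**Step 4: the contour.** Put

$$
\phi_x=|g_x|/\gamma(x),\qquad W_x=\{z:\operatorname{Im}z\ge0,\ \phi_x(z)<1\}.
$$

Near the nondegenerate saddle $z_x$, the set $W_x$ consists of one valley, which points vertically upwards. Call $x$ *good* if this valley can be joined to $0$ inside $W_x$.

The set of good $x$ is open. It contains all small negative $x$: in the coordinate of Step 1, use the upper half of the circle $|\zeta+1|=2$ followed by the segment from $1$ to $0$.

Suppose that $-1<x_1<0$ and that every $x\in(x_1,0)$ is good. We show that $x_1$ is good. By Step 3, there is a closed disc $D'$, concentric with $D_{x_1}$ and slightly larger, in which $z_{x_1}$ is the only critical point of $\phi_{x_1}$ at level $1$. By (2.4),

$$
\partial_x\log\phi_x(z)=2(v_x-\operatorname{Re}v)>0\qquad(z\notin D_x).
$$

For $x$ slightly greater than $x_1$, take a path in $W_x$ from $0$ to the valley. Stop it when it first reaches a fixed small disc $D''$ about $z_{x_1}$. On this path $\phi_{x_1}<1$ outside $D'$, by the last inequality. Also $\phi_{x_1}<1+o(1)$ on the whole path as $x\downarrow x_1$.

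On $D'\setminus D''$ the gradient of $\phi_{x_1}$ is bounded away from zero near level $1$. Apply the downward gradient flow of $\phi_{x_1}^2$, symmetrically cut off outside a neighbourhood of $D'$, for a short fixed time. This flow fixes $0$ and preserves the closed upper half-plane. If $x$ is close enough to $x_1$, it moves the path into $W_{x_1}$. The endpoint stays near $z_{x_1}$, so it lies in the valley. Thus $x_1$ is good.

Consequently every $x\in(-1,0)$ is good. A path from $z_x$ to $0$ through $W_x$, together with its mirror image, winds once around $x$. Apply (T2) to (2.1) on this contour. The leading constant is positive because the contour passes vertically through $z_x<x$. ∎

## 3. Proof of Proposition A

Assume that $(S(n,k))_{n,k\ge n_0}$ is TP. Its inverse is the corresponding block of $S^{-1}$. By (T1), the matrix

$$
\alpha_{k,n}=(-1)^{k-n}S^{-1}(k,n)\,\frac{n!\,(2k)!}{2^k\,k!}\qquad(k,n\ge n_0)
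$$

is TP. In particular $\alpha_{k,n}\ge0$. As formal power series,

$$
(-x)^n=\sum_{k\ge n}\alpha_{k,n}\,C_k(x). \tag{3.1}
$$

**Lemma 3.** *Under this assumption, for each $n\ge n_0$, the identity (3.1) holds with uniform convergence in a complex neighbourhood of each point of $(-1,0]$.*

*Proof.* Let $R$ be the radius of convergence of $\sum_k\alpha_{k,n}t^k$. We first show that $R>0$.

Use $t=\gamma(x)$ as a coordinate near $0$. Since $S(k,k)\ne0$, we have $h_k(0)\ne0$ for every $k$. By Lemma 2 and Cauchy's estimates, there is a constant $M$ such that

$$
C_k=c_kt^k\Bigl(1+\sum_{j\ge1}h_{k,j}t^j\Bigr),\qquad (-x)^n=\sum_{j\ge1}f_jt^j,\qquad |h_{k,j}|,\ |f_j|\le M^j,
$$

where $c_k=k^{-1/2}h_k(0)$. Put $\beta_k=\alpha_{k,n}c_k$, with $\beta_k=0$ for $k<n$. Then (3.1) gives $\beta_k=f_k-\sum_{j=1}^{k-1}h_{k-j,j}\beta_{k-j}$. By induction $|\beta_k|\le(2M)^k$, so $R>0$.

By Lemma 2 and analytic continuation, the conclusion now holds at every $x\in(-1,0]$ with $\gamma(x)<R$. It remains to exclude $R=\gamma(x_1)$ with $x_1\in(-1,0)$. We adapt the Pringsheim–Landau argument for series with nonnegative coefficients.

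Use $\eta=\log(\gamma(x_1)/\gamma(x))$ as a coordinate near $x_1$, and put $a_k=\alpha_{k,n}k^{-1/2}R^k\ge0$. Then $\limsup a_k^{1/k}=1$. For small $\eta$ with $\operatorname{Re}\eta>0$,

$$
\sum_k a_ke^{-k\eta}h_k(\eta)=F(\eta),\qquad F=(-x)^n. \tag{3.2}
$$

Choose $\rho,c>0$ and $M$ so that $F$ and all the $h_k$ are holomorphic and bounded by $M$ on $|\eta|\le2\rho$, and so that $h_k\ge2c$ on $[0,\rho]$ for large $k$. For $0\le\eta\le\rho$, Cauchy's estimates give

$$
\bigl|(k-\partial_\eta)^jh_k-k^jh_k\bigr|\le Mk^j\sum_{i=1}^{j}\Bigl(\frac{j}{k\rho}\Bigr)^i,
\qquad
\bigl|(k-\partial_\eta)^jh_k\bigr|\le M\Bigl(k+\frac j\rho\Bigr)^j .
$$

Apply $(-\partial_\eta)^j$ to (3.2), with $j$ large and $0<\eta\le\rho$. For a suitable constant $A_1$, each term with $k\ge A_1j$ is at least $c\,a_ke^{-k\eta}k^j$. Since $a_k=O(2^k)$, the remaining terms and $F^{(j)}$ have total modulus at most $(A_2j)^j$, with $A_2$ independent of $\eta$.

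Letting $\eta\downarrow0$, we obtain $a_kk^j\le(A_3j)^j$ for all $k\ge A_1j$. Take $j=\lfloor k/A_4\rfloor$ with $A_4=\max(A_1,2A_3)$. Then $a_k\le2^{-j}$ for large $k$, which contradicts $\limsup a_k^{1/k}=1$. ∎

Now put $x=\xi-1+y$ in (3.1), multiply by $e^{mby}$, and extract the coefficient of $y^m$. Lemma 3 allows us to do this term by term:

$$
q_n=\sum_{k\ge n}\alpha_{k,n}\,p_{m,k}\quad(n\ge n_0),\qquad q_n:=[y^m]\,e^{mby}(1-\xi-y)^n .
$$

With $\mu=mb(1-\xi)$ we have

$$
q_n=(1-\xi)^n\,\frac{(mb)^m}{m!}\sum_i\binom ni\binom mi\,i!\,(-\mu)^{-i}.
$$

The sum is the Charlier polynomial of degree $m$ in the variable $n$. It is orthogonal to all polynomials of lower degree for the weights $\mu^n/n!$ on $n\ge0$ [11, §2.81]. Hence $(q_n)_{n\ge0}$ has $m$ sign changes, and $(q_n)_{n\ge n_0}$ has at least $m-n_0$.

These sign changes involve finitely many nonzero terms, so they persist when the sums over $k$ are truncated far enough out. By (T1), $V_m(\xi,b)\ge m-n_0$. ∎

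## 4. A double integral

The rest of the paper proves Proposition B and makes no positivity assumption.

In (2.1) put $x=y-1$ and $z=-1-1/u$. For $|y|<1$ we get

$$
C_k(y-1)=\frac1{2\pi i}\oint_{\Gamma_\sigma}\frac{G(u)^k}{(1+yu)^{2k+1}}\frac{du}u,
\qquad G(u)=1+u^2-2u^2e^{-1-1/u}.
$$

Here $\Gamma_\sigma$ is the positively oriented boundary of $\{|u|\le1,\ \operatorname{Re}u\le\sigma\}$, and $\sigma>0$ is small.

We first examine the limiting contour $\Gamma_0$.

* For $u=i\tau$ with $0<|\tau|\le1$, we have $G=1-\tau^2+\frac2e\tau^2e^{i/\tau}$, so $|G|<1$. A zero would require $e^{i/\tau}=-1$, hence $|\tau|\le1/\pi$, and then $G>0$.
* On the left semicircle, $\operatorname{Re}z\le0$ and $|z|\le\sqrt2$, so $|G|=2|E(z)|\le|z|^3/3<1$. Also $|6E(z)/z^3-1|\le\sum_{j\ge1}(|z|/4)^j<1$. Thus $G$ vanishes there only at $u=-1$.

The function $G$ is continuous on $\operatorname{Re}u\ge0$, with $G(0)=1$. So $\ell=\frac12\log G$ has a continuous branch on the union of the contours $\Gamma_\sigma\setminus\{-1\}$ for small $\sigma\ge0$. We take the branch that is real on the positive axis. Its imaginary part is bounded.

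**Lemma 4.** *There are constants $0<\varepsilon\le\frac1{10}$, $c>0$ and $M_0$ such that*

$$
\operatorname{Re}\bigl(\kappa\,\ell(u)\bigr)\le-c\,|\kappa|\,|u|^2
$$

*whenever $|\arg\kappa|\le3\varepsilon$, $\sigma$ is small, $u\in\Gamma_\sigma$ and $|u|\ge M_0\sigma$.*

*Proof.* Near $0$ we have $2\ell=u^2(1-2e^{-1-1/u})+O(|u|^4)$. Here $|2e^{-1-1/u}|\le2/e<1$ and $u^2/|u|^2=-1+O(1/M_0)$. Away from $0$, the bounds on $\Gamma_0$ and continuity show that $\operatorname{Re}\ell$ is bounded above by a negative constant, while $\operatorname{Im}\ell$ is bounded. Taking $M_0$ large and $\varepsilon$ small handles both ranges. ∎

Fix this $\varepsilon$. For small $\xi$ and $\operatorname{Re}\kappa>0$, define

$$
\Lambda(u,y)=\ell(u)-\log(1+yu),\qquad
\Phi(u,y)=\kappa\Lambda(u,y)+b(y-\xi)-\log(y-\xi),
$$

$$
P_m(\kappa)=\frac1{(2\pi i)^2}\oint_{|y-\xi|=r}\oint_{\Gamma_\sigma}e^{m\Phi}\,\frac{du\,dy}{u(1+yu)(y-\xi)} . \tag{4.1}
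$$

By Cauchy's theorem, $P_m$ does not depend on the small numbers $r,\sigma>0$. It is holomorphic on $\operatorname{Re}\kappa>0$ and real on the positive axis. The functions $\frac1m\log|P_m|$ are locally uniformly bounded above. By construction,

$$
P_m(2k/m)=p_{m,k}. \tag{4.2}
$$

Put $w=1/u$. By (2.2), the equation $\Lambda_u=0$ means $y=1+X(-1-w)$. Thus $y=Y(w)$, where

$$
\frac1{Y(w)}=w+\frac{(w+1)^2}{e^{w+1}-w-2}. \tag{4.3}
$$

Since $\Lambda_y=-1/(w+y)$, the point $(1/w,Y(w))$ is a critical point of $\Phi$ exactly when

$$
\kappa=K(w):=\bigl(w+Y(w)\bigr)\Bigl(b-\frac1{\omega(w)}\Bigr),\qquad \omega(w):=Y(w)-\xi . \tag{4.4}
$$

The last term of (4.3) is small when $\operatorname{Re}w\ge3\log|w|$, but has order one when $\operatorname{Re}w\approx2\log|w|$. We will count zeros using saddle points in the first range, and find a branch point in the second.

## 5. The saddle points

Let $N$ be a large multiple of $2\pi$, and set

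$$
B=\tfrac72\log N,\qquad \xi=\frac7{4N^2},\qquad \lambda=1-B\xi,\qquad b=B/\lambda .
$$

In this section $o(1)$ refers to $N\to\infty$. All estimates are uniform in the points considered, and all constants are independent of $N$. Note that $B\xi\to0$.

### 5.1 The domain

For $w\in\mathbb C$ write

$$
p=\operatorname{Re}w,\qquad Q=\tfrac12\bigl(B+\xi|w|^2\bigr),\qquad \delta=p-Q .
$$

The set $\{\delta>0\}$ is a disc. Since $\log|w|\le\log N+|w|^2/(2N^2)$, we have $Q\ge\frac74\log|w|$. Consider the curve

$$
\mathcal C=\bigl\{w:\ \delta=\min(\tfrac45Q,\ \varepsilon|w|)\bigr\}.
$$

Its equation prescribes $\cos\arg w$ as a function of $|w|$, and it is solvable exactly when $Q\le(1-\varepsilon)|w|$. So $\mathcal C$ is a Jordan curve, symmetric about the real axis. It meets that axis at the two roots $w_1<w_2$ of $Q=(1-\varepsilon)w$, and $w_1<B<1/\xi<w_2$. On $\mathcal C$, for large $N$,

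$$
\tfrac12B\le|w|\le2/\xi,\qquad \varepsilon Q\le\delta\le\tfrac45Q,\qquad p\ge3.1\log|w|. \tag{5.1}
$$

We compare $\omega$ and $K$ with the rational functions

$$
\omega_0(w)=\frac1w-\xi,\qquad K_0(w)=w\Bigl(b-\frac1{\omega_0(w)}\Bigr)=\frac{w(B-w)}{\lambda(1-\xi w)} .
$$

Direct expansion gives

$$
\lambda|1-\xi w|^2K_0=\lambda|w|^2-2\delta w, \tag{5.2}
$$

$$
|1-\xi w|^2=\lambda-2\xi\delta,\qquad |B-w|^2=\lambda|w|^2-2B\delta,
$$

$$
\lambda(1-\xi w)^2K_0'=B-2w+\xi w^2,\qquad K_0''=-2(1-\xi w)^{-3}.
$$

Since $K_0\omega_0=(B-w)/\lambda$, these identities imply

$$
\lambda^2|1-\xi w|^2\bigl(\operatorname{Re}K_0-|K_0\omega_0|^2\bigr)=2\delta\bigl(\lambda(Q-\delta)-2B\xi\delta\bigr).
$$

On $\mathcal C$ we also have $|B-2w+\xi w^2|\ge2|w|-2Q\ge2\varepsilon|w|$. Using (5.1) and $\delta\le\varepsilon|w|$, we conclude that on $\mathcal C$

$$
\begin{gathered}
|1-\xi w|\asymp1,\qquad |K_0|\asymp|w|^2,\qquad |\arg K_0|\le3\varepsilon,\\
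|K_0'|\ge c|w|,\qquad \operatorname{Re}K_0-|K_0\omega_0|^2\ge c\,p^2 .
\end{gathered}\tag{5.3}
$$

By (5.2), $\operatorname{Im}K_0$ has the sign of $-\delta\operatorname{Im}w$. As $K_0$ has degree two, it maps the half-disc $\Delta=\{\delta>0,\ \operatorname{Im}w>0\}$ conformally onto the lower half-plane. Hence $K_0(\mathcal C)$ is a Jordan curve in the right half-plane. It meets the real axis only at $\kappa_1=K_0(w_1)$ and $\kappa_2=K_0(w_2)$, and $0<\kappa_1<\kappa_2$.

Let $\mathcal D$ be the interior of this curve, and let $\mathcal D^-=\mathcal D\cap\{\operatorname{Im}\kappa<0\}$. The pole $1/\xi$ lies inside $\mathcal C$. Therefore

$$
K_0\text{ maps the part of }\Delta\text{ outside }\mathcal C\text{ onto }\mathcal D^-. \tag{5.4}
$$

### 5.2 Choosing a saddle point

Let $\mathcal K=\partial\mathcal D\cup(0,\kappa_1]\cup[\kappa_2,\infty)$. For each $\kappa\in\mathcal K$ we choose a solution $w(\kappa)$ of $K(w)=\kappa$.

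*Points of $\partial\mathcal D$.* Within distance $1$ of $\mathcal C$, equations (4.3) and (5.1) give $Y=w^{-1}(1+O(|w|^{-2}))$. Hence $K=K_0+O(1)$ there.

Let $\kappa=K_0(w_0)$ with $w_0\in\mathcal C$. By (5.3) and Rouché's theorem, $K(w)=\kappa$ has a unique solution $w(\kappa)$ with $|w-w_0|<1$. This solution satisfies $|w-w_0|=O(1/|w_0|)$, and it extends holomorphically to a neighbourhood of $\partial\mathcal D$. Moreover

$$
\omega(w(\kappa))=\omega_0(w_0)\bigl(1+O(|w_0|^{-2})\bigr). \tag{5.5}
$$

So $\operatorname{Re}\kappa-|\kappa\omega|^2\ge cp^2-O(1)$.

*Real points.* The numbers $w(\kappa_1)$ and $w(\kappa_2)$ are real, by uniqueness. On the interval between them, $\omega$ decreases from a value greater than $1/b$ to a negative value. By (4.4), $K$ takes every value in $(0,\kappa_1]\cup[\kappa_2,\infty)$ on this interval, and we choose $w(\kappa)$ there. On the interval $\delta/w\ge\varepsilon-o(1)$, so

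$$
K\omega^2=K_0\omega_0^2+o(1)=1-\frac{2\delta}{\lambda w}+o(1)\le1-\varepsilon .
$$

In both cases $w=w(\kappa)$ satisfies $|w|\to\infty$, $\xi=O(1/|w|)$, and

$$
p\ge3\log|w|,\qquad |\arg\kappa|\le3\varepsilon,\qquad
\frac{\operatorname{Re}\kappa}{|\kappa|}-|\kappa\omega^2|\ge c\,\frac{p^2}{|w|^2}. \tag{5.6}
$$

If in addition $p\le\eta|w|$ for a small constant $\eta$, then $\kappa\in\partial\mathcal D$, and both $\delta/|w|$ and $\xi|w|$ are $O(\eta)$. In that case (5.2) and (5.5) give

$$
\kappa=|w|^2\bigl(1+O(\eta)\bigr),\qquad \omega=w^{-1}\bigl(1+O(\eta)\bigr). \tag{5.7}
$$

### 5.3 The chosen saddle point dominates

**Lemma 5.** *Let $N$ be sufficiently large and let $\kappa\in\mathcal K$. Put $w=w(\kappa)$, $u_*=1/w$ and $y_*=Y(w)$. On the contour of (4.1) with $\sigma=\operatorname{Re}u_*$ and $r=|\omega(w)|$, the function $\operatorname{Re}\Phi$ has a unique global maximum. It is attained at $(u_*,y_*)$ and is nondegenerate.*

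*Proof.* Put $\rho=|u_*|$, $\hat\kappa=\kappa/|\kappa|$ and $d=y-y_*$. A star denotes evaluation at $(u_*,y_*)$. On the contour $|y|=O(\rho)$.

We have $\kappa(\Lambda_y)_*+b=1/\omega$. Also $|\omega+d|=|\omega|$, which gives $\operatorname{Re}(d/\omega)=-|d|^2/(2|\omega|^2)$. Therefore

$$
\frac{\operatorname{Re}(\Phi_*-\Phi)}{|\kappa|}
=\frac{|d|^2}{2|\kappa\omega^2|}-\operatorname{Re}\Bigl[\hat\kappa\bigl(\Lambda-\Lambda_*-(\Lambda_y)_*d\bigr)\Bigr]. \tag{5.8}
$$

For $|u|\ge\rho$ the right side is at least $-\operatorname{Re}(\hat\kappa\ell(u))-O(\rho|u|)$. By Lemma 4 it is positive for $|u|\ge M\rho$, where $M>2$ is a suitable constant.

It remains to treat $u=u_*+it$ with $|u|\le M\rho$. There

$$
\operatorname{Re}(1/u)=p\rho^2/|u|^2\ge p/M^2. \tag{5.9}
$$

Write $\Lambda=\frac12u^2-yu+R_1+R_2$, where

$$
R_2(u)=\tfrac12\log\Bigl(1-\frac{2u^2e^{-1-1/u}}{1+u^2}\Bigr).
$$

Then $R_1(u,y)$ is holomorphic at the origin and vanishes there to fourth order, while

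$$
R_2^{(j)}(u)=O\bigl(|u|^{2-2j}e^{-\operatorname{Re}(1/u)}\bigr)\qquad(j=0,1,2). \tag{5.10}
$$

Let $\mathcal E$ be $R_1+R_2$ minus its linear Taylor polynomial at $(u_*,y_*)$. Since $(\Lambda_u)_*=0$, the quantity (5.8) equals $J-\operatorname{Re}(\hat\kappa\mathcal E)$, where

$$
J=\tfrac12(\operatorname{Re}\hat\kappa)\,t^2+t\operatorname{Re}(i\hat\kappa d)+\frac{|d|^2}{2|\kappa\omega^2|}.
$$

The last inequality of (5.6) and the arithmetic–geometric mean inequality give

$$
J\ge c\,p^2\rho^2\,(t^2+|d|^2). \tag{5.11}
$$

We show that $\mathcal E=o(J)$, which completes the proof. Let $\eta>0$ be a small constant, chosen in Case 2.

*Case 1: $p\ge\eta|w|$.* By (5.9) and (5.10), the second derivatives of $R_1+R_2$ are $o(1)$ on the segment from $(u_*,y_*)$ to $(u,y)$. Hence $\mathcal E=o(t^2+|d|^2)$. By (5.11), $J\ge c\eta^2(t^2+|d|^2)$.

*Case 2: $p\le\eta|w|$.* By symmetry we may assume $\operatorname{Im}u_*>0$. Put $t=\rho\tau$ and $d=\omega(e^{i\theta}-1)$. By (5.7), the function $J/\rho^2$ is within $O(\eta)$, in the $C^2$ norm, of

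$$
\tfrac12\bigl|1+\tau-e^{i\theta}\bigr|^2 .
$$

This function vanishes only at $(\tau,\theta)=(0,0)$ and $(-2,\pi)$, and it has a nondegenerate minimum at $(0,0)$. Fix small neighbourhoods $U_0$ and $U_1$ of these two points, and then fix $\eta$ sufficiently small. In $U_0\cup U_1$ we have $\operatorname{Re}(1/u)\ge0.9p$. Recall also that $e^{-p}\le\rho^3$.

* In $U_0$ we have $J\ge c(t^2+|d|^2)$. The second derivatives of $R_1+R_2$ are $O(\rho^2+\rho^{-2}e^{-0.9p})=o(1)$, so $\mathcal E=o(t^2+|d|^2)$.
* In $U_1$, (5.11) gives $J\ge cp^2\rho^4$, while $\mathcal E=O(\rho^4+\rho^2e^{-0.9p}+\rho e^{-p})=O(\rho^4)$.
* Elsewhere $J\ge c\rho^2$, while $\mathcal E=O(\rho^4+\rho^2e^{-p/M^2}+\rho e^{-p})=o(\rho^2)$.

Since $p\to\infty$, we have $\mathcal E=o(J)$ in all three regions. ∎

### 5.4 A non-real branch point

**Lemma 6.** *For sufficiently large $N$ there is a segment $[w_c,w_e]$, near which $K(w)$ and $\Lambda(1/w,Y(w))$ are holomorphic, such that:*

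1. *$K(w)\in\mathcal D^-$ for $w\in[w_c,w_e)$;*
2. *$\kappa_e=K(w_e)$ lies on $\partial\mathcal D$, and $w_e=w(\kappa_e)$;*
3. *$K'(w_c)=0$ and $Y'(w_c)\ne0$.*

*Proof.* Put $w=iN+2\log N-1+\zeta$, where $\operatorname{Re}\zeta\ge-2$ and $|\zeta|\le2\log N$. Then $e^{w+1}=N^2e^\zeta$, so (4.3) gives

$$
1/Y(w)=w-e^{-\zeta}+o(1). \tag{5.12}
$$

Since $\xi w=O(1/N)$, equation (4.4) yields $K(w)=K_0(w)+iN(e^{-\zeta}+o(1))$. Within distance $O(\log N)$ of $iN$ we have $K_0'=-2iN(1+o(1))$. Hence

$$
K(w)=K_0(\tilde w),\qquad \tilde w=w-\tfrac12e^{-\zeta}+o(1),
$$

with $\tilde w$ holomorphic in $\zeta$.

The derivative $d\tilde w/d\zeta$ converges locally uniformly to $1+\frac12e^{-\zeta}$. By Hurwitz's theorem, $K'$ vanishes at a point $w_c$ with $\zeta=-\log2+i\pi+o(1)$. At this point (5.12) gives $(1/Y)'=1+e^{-\zeta}+o(1)=-1+o(1)$. This proves statement 3.

Throughout this region $Q=1.75\log N+O(1)$. So the boundary of $\Delta$ lies at $p=1.75\log N+O(1)$, and $\mathcal C$ lies at $p=3.15\log N+O(1)$. At $w_c$ we have $\operatorname{Re}\tilde w=2\log N+O(1)$, which lies between these two values.

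Move $w$ horizontally to the right from $w_c$, and let $w_e$ be the first point at which $\tilde w\in\mathcal C$. Statement 1 follows from (5.4). At $w_e$ we have $\operatorname{Re}\zeta=1.15\log N+O(1)$, so $|w_e-\tilde w|=o(1)$. The uniqueness in §5.2 gives statement 2. ∎

## 6. Proof of Proposition B

Fix $N$ large enough for Section 5. This fixes $\xi$, $b$ and $\mathcal D$. From now on $m\to\infty$.

By Lemma 5 and (T2), in a neighbourhood of each point of $\mathcal K$ we have, uniformly,

$$
P_m(\kappa)=m^{-1}\,e^{m(\kappa\Lambda_*+b\omega)}\,\omega^{-m}\bigl(A(\kappa)+o(1)\bigr),\qquad A(\kappa)\ne0, \tag{6.1}
$$

where $\Lambda_*$ and $\omega$ are evaluated at the saddle point.

**Step 1: $P_m$ has at most $m+O(1)$ zeros in $\mathcal D$.** The function $\kappa\Lambda_*+b\omega$ is single-valued on $\partial\mathcal D$. The curve $\mathcal C$ surrounds $1/\xi$ but not $0$. By (5.5), $\omega$ therefore has winding number $\pm1$ along $\partial\mathcal D$. The claim follows from (6.1) and the argument principle.

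**Step 2: almost all sign changes come from real zeros in $\mathcal D$.** First consider $k$ much larger than $m$. Put $x_0=\xi-1$ and $\theta=m/k$. In Cauchy's integral for $p_{m,k}$, substitute $y=\theta\zeta$ and use Lemma 2. Up to a positive factor, $p_{m,k}$ equals

$$
\frac1{2\pi i}\oint\exp\Bigl[m\Bigl(\frac1\theta\log\frac{\gamma(x_0+\theta\zeta)}{\gamma(x_0)}+b\theta\zeta-\log\zeta\Bigr)\Bigr]\,h_k(x_0+\theta\zeta)\,\frac{d\zeta}\zeta .
$$

The phase is holomorphic in $\theta$ near $0$. At $\theta=0$ it is $-s\zeta-\log\zeta$, where $s=-\gamma'(x_0)/\gamma(x_0)>0$. On $|\zeta|=1/s$ its real part has a unique, nondegenerate maximum at the critical point $-1/s$. By (T2) and the uniform convergence of $h_k$, there is a constant $A_0$ such that $p_{m,k}$ has sign $(-1)^m$ for all large $m$ and all $k\ge A_0m$.

Now fix any $\eta>0$. The indices $k\le\eta m$ account for at most $\eta m+1$ sign changes. By (6.1), for large $m$ the function $P_m$ has no zero on the compact set $[2\eta,2A_0+1]\setminus\mathcal D$. By (4.2), it therefore has at least $V_m-\eta m-O(1)$ real zeros in $\mathcal D$.

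**Step 3: a positive proportion of the zeros are not real.** Suppose, for a contradiction, that $V_m\ge m-o(m)$ along a subsequence. Since $\eta$ in Step 2 is arbitrary, Steps 1 and 2 show that $P_m$ has only $o(m)$ zeros in $\mathcal D^-$ along this subsequence.

By (T3) and (6.1), after passing to a further subsequence, $\frac1m\log|P_m|$ converges in $L^1_{\rm loc}$ on the right half-plane to a subharmonic function $U$. The Laplacian of $\frac1m\log|P_m|$ is $2\pi/m$ times the counting measure of the zeros of $P_m$. Hence $U$ is harmonic in $\mathcal D^-$.

By (6.1), $U=\operatorname{Re}\Phi_*$ in a neighbourhood $\mathcal V$ of $\partial\mathcal D$, where $\Phi_*(\kappa)$ is the critical value. So $H=2\,\partial U/\partial\kappa$ is holomorphic on $\mathcal D^-\cup\mathcal V$. Because $\Phi_*$ is a critical value, $d\Phi_*/d\kappa=\Lambda_*$. Thus

$$
H(K(w))=\Lambda\bigl(1/w,\,Y(w)\bigr) \tag{6.2}
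$$

for $w$ near the point $w_e$ of Lemma 6.

By Lemma 6, both sides of (6.2) are holomorphic near the whole segment $[w_c,w_e]$. The identity therefore holds near $w_c$. Differentiate it there, using $\Lambda_u=0$ and $\Lambda_y=-1/(w+y)$:

$$
0=H'(K(w_c))\,K'(w_c)=-\frac{Y'(w_c)}{w_c+Y(w_c)}\ne0 .
$$

This contradiction proves Proposition B, and with it Theorem 1. ∎

## 7. Concluding remarks

By the Lindström–Gessel–Viennot lemma, Theorem 1 implies that $S^{(3)}$ is not the path matrix of a planar network with nonnegative weights and compatibly ordered sources and sinks. This rules out the kind of model that exists for $r=1$.

The obstruction is the exponential term in (4.3). Without it, (4.3) reduces to $Y(w)=1/w$, and the critical point of Lemma 6 disappears.

Several questions remain open. We have not determined the smallest negative minor of $S^{(3)}$. We have also not decided total positivity of $S^{(r)}$ for $r=2$ or $r\ge4$, of the higher-order cycle triangles of [6], or of the Eulerian triangle.

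## References

1. M. Aissen, A. Edrei, I. J. Schoenberg and A. Whitney, On the generating functions of totally positive sequences, *Proc. Nat. Acad. Sci. USA* 37 (1951), 303–307.
2. F. Brenti, Combinatorics and total positivity, *J. Combin. Theory Ser. A* 71 (1995), 175–218.
3. F. Brenti, The applications of total positivity to combinatorics, and conversely, in *Total Positivity and Its Applications*, Kluwer, 1996, 451–473.
4. W. Y. C. Chen and E. L. Wang, The higher-order Stirling triangles, arXiv:2610.09362.
5. X. Chen, B. Deb, A. Dyachenko, T. Gilmore and A. D. Sokal, Coefficientwise total positivity of some matrices defined by linear recurrences, *Sém. Lothar. Combin.* 85B (2021).
6. B. Deb and A. D. Sokal, Higher-order Stirling cycle and subset triangles: Total positivity, continued fractions and real-rootedness, arXiv:2507.18959.
7. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.
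8. M. Kwaśnicki and T. Simon, Characterisation of the class of bell-shaped functions, *Math. Z.* 301 (2022).
9. J. Mao, Eulerian triangle is totally positive of order 3, arXiv:2608.29224.
10. A. Pinkus, *Totally Positive Matrices*, Cambridge University Press, 2010.
11. G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.
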